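# Fixed points and free subgroups from one sequence of isometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Hamann's alternative between fixed points and free subgroups for groups of isometries of non-proper spaces. The free subgroup comes directly from one sequence of isometries, without first finding a hyperbolic element. The proof covers all Gromov hyperbolic spaces, all connected graphs with their metric ends, and all contractive completions of geodesic or proper spaces. For contractive completions of arbitrary metric spaces the statement as originally given is false. We give a counterexample and prove a corrected statement.

## 1. Introduction

Let $G$ be a group of isometries of a metric space $X$ with base point $o$. A *completion* is a regular Hausdorff space $\hat X=X\sqcup\partial X$ in which $X$ is an open dense subspace, and to which the action of $G$ extends by homeomorphisms. The *limit set* $L=L(G)$ consists of the boundary points that are limits of sequences in $Go$.

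An element $g$ is *elliptic* if $\langle g\rangle o$ is bounded. A non-elliptic element is *parabolic* if it fixes exactly one boundary point, and *hyperbolic* if it fixes exactly two. A group acts *discontinuously* if some non-empty open $O\subset X$ satisfies $gO\cap O=\emptyset$ for all $g\ne1$. Hamann's definition of a *contractive* completion is recalled in §4.

**Theorem A.** *Let $\hat X$ be one of the following:*

- *(a) a Gromov hyperbolic metric space, not necessarily proper or geodesic, with its Gromov boundary;*
- *(b) a connected graph with its metric ends;*
- *(c) any contractive completion of a geodesic space, of a connected graph, or of a proper space.*

*Then one of the following holds.*

- *(i) $G$ leaves a non-empty bounded subset of $X$ invariant.*
- *(ii) $G$ fixes a unique point of $L$.*
- *(iii) $L$ has exactly two points.*
- *(iv) $G$ contains two elements without a common fixed point that freely generate a free group. This group acts discontinuously on $X$, and all its non-trivial elements are hyperbolic.*

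*For a contractive completion of an arbitrary metric space, the same holds with "hyperbolic" in (iv) replaced by "hyperbolic or elliptic".*

Hamann [H, Theorem 2.7] states the alternative for arbitrary metric spaces without this last replacement. That statement cannot be proved:

**Theorem B.** *There is a metrizable contractive completion for which (i)–(iv) all fail.*

The gap is in [H, Lemma 2.5], whose proof asserts a linear lower bound on $d(x,g^nx)$ that does not hold in general metric spaces. All references to [H] are to the January 2013 arXiv version.

### Previous work

For hyperbolic spaces the alternative goes back to Gromov [G, §8]; see also [CDP]. Woess [W] proved it for contractive compactifications of proper spaces, and Pavone [P] treated bilateral density in that setting. Hamann [H] treated non-proper geodesic hyperbolic spaces and metric ends. Das, Simmons and Urbański [DSU, Chapters 6, 7, 10] give a full treatment of general hyperbolic metric spaces, including semigroup actions.

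The proofs known to me first produce a hyperbolic element and establish its north–south dynamics. They then find two such elements with disjoint fixed pairs and play ping-pong with their powers. In non-proper hyperbolic spaces, the first step uses a quantitative criterion for an isometry to be hyperbolic.

In [H], the two elements come from a density theorem and a case analysis of intersecting fixed pairs. The application to hyperbolic spaces uses thin triangles and the stability of quasi-geodesics. Metric ends need a separate argument.

### What is new

We take one sequence $g_n$ for which $g_no$ and $g_n^{-1}o$ converge, possibly to the same point, and play ping-pong with two translates $pg_nq^{-1}$ and $p'g_nq'^{-1}$. The density theorem and the case analysis are not needed. Nor is the convergence of the iterates of a hyperbolic element.

The required sequence is found by choosing powers of an isometry that move $o$ farthest. This replaces the quantitative criterion, the thin triangles and the quasi-geodesics, and it treats (a) and (b) together.

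The complete proof for (a) and (b) is in §§2–3. Section 4 adds contractive completions. Section 5 derives the classification and density theorems of [H] from the same lemmas, and §6 proves Theorem B.

Several ingredients are borrowed. Dual pairs and their invariance are due to Eberlein [E, §1.9], and are used for proper hyperbolic spaces in [CKM]. The use of record times follows Karlsson [K1, K2]. Testing the three elements $g,h,g^{-1}h$ is classical [CDP, H], and Lemmas 1–3 adapt standard convergence-group arguments, as in [W]. All of these are proved below. We take as known only the construction of the Gromov boundary.

## 2. The alternative

Put $|x|=d(o,x)$ and $|g|=|go|=|g^{-1}|$. Write
$$g_n\rightsquigarrow(\xi,\eta)\quad\text{if}\quad g_no\to\xi\in\partial X\ \text{ and }\ g_n^{-1}o\to\eta\in\partial X .$$
If the $g_n$ lie in a subgroup $H$, we call $(\xi,\eta)$ a *dual pair* of $H$. Let $L_0(H)\subset L(H)$ be the set of points that occur in dual pairs of $H$.

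In this section we assume four properties, which are verified in §§3–4.

- **(P)** If $x_n,y_n\in X$, $x_n\to\xi\in\partial X$ and $d(x_n,y_n)$ is bounded, then $y_n\to\xi$.
- **(C)** If $g_n\rightsquigarrow(\xi,\eta)$ and $U,V$ are neighbourhoods of $\xi,\eta$, then $g_n(\hat X\setminus V)\subset U$ for large $n$. In particular, $g_nz\to\xi$ for all $z\neq\eta$.
- **(S)** For every subgroup $H$, the set $L_0(H)$ is dense in $L(H)$, and it is non-empty if $Ho$ is unbounded.
- **(N)** If $g_n\rightsquigarrow(\xi,\eta)$ and all $g_n$ are elliptic, then $\xi=\eta$.

By (P), the two points of a dual pair can be moved independently:
$$g_n\rightsquigarrow(\xi,\eta)\quad\Longrightarrow\quad pg_nq^{-1}\rightsquigarrow(p\xi,q\eta)\qquad(p,q\in G).\tag{1}$$

The next three lemmas do not use (N).

**Lemma 1.** *If $g$ is not elliptic, there are $n_i\to+\infty$ and points $g^\pm$ with $g^{n_i}\rightsquigarrow(g^+,g^-)$. The fixed set of $g$ is $L(\langle g\rangle)=\{g^+,g^-\}$. In particular, $g$ is parabolic or hyperbolic.*

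*Proof.* Apply (S) to $\langle g\rangle$. After passing to a subsequence, and inverting it if necessary, the exponents tend to $+\infty$. If $g^{m_i}o\to\zeta\in\partial X$, then $g\zeta=\lim g^{m_i}(go)=\zeta$ by (P). Conversely, a fixed point $z\ne g^-$ satisfies $z=g^{n_i}z\to g^+$ by (C). ∎

Fix such a sequence $n_i$ for each non-elliptic $g$. (We show in §5 that $g^\pm$ do not depend on this choice.)

**Lemma 2.** *Suppose that $g_n\rightsquigarrow(\xi,\eta)$, that $\xi\ne\eta$, and that no $g_n$ is elliptic. Then $g_n^+\to\xi$ and $g_n^-\to\eta$. In particular, $g_n$ is hyperbolic for large $n$.*

*Proof.* By regularity, $\xi$ and $\eta$ have arbitrarily small disjoint closed neighbourhoods $U,V$ that miss $o$. For large $n$,
$$g_n(\hat X\setminus V)\subset U\subset\hat X\setminus V.$$
Hence $g_n^ko\in U$ for all $k\ge1$, and so $g_n^+\in U$. The same argument for $g_n^{-1}$ gives $g_n^-\in V$. ∎

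**Lemma 3.** *Every $G$-invariant set $K\subset L$ with at least two points is dense in $L$. If $L$ has at least three points, it has no isolated point and is therefore infinite.*

*Proof.* Let $W$ be an open set meeting $L$. By (S), there is a sequence $g_n\rightsquigarrow(\xi,\eta)$ with $\xi\in W$. By (C), each $\zeta\ne\eta$ satisfies $g_n\zeta\in W$ for large $n$. Applied to one point of $K\setminus\{\eta\}$, this shows that $W$ meets $K$. Applied to two points of $L\setminus\{\eta\}$, it shows that $W$ contains two points of $L$. ∎

**Proof of the alternative.** If $Go$ is bounded, (i) holds. Otherwise (S) provides a sequence $g_n\rightsquigarrow(\xi,\eta)$. If $L$ has one or two points, (ii) or (iii) holds.

In the remaining case, Lemma 3 shows that $L$ is infinite and that a finite invariant subset of $L$ has at most one point. So either (ii) holds or every orbit in $L$ is infinite. Assume the latter, and choose $p,q,p',q'\in G$ such that
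$$\xi_a=p\xi,\qquad \xi_{a^{-1}}=q\eta,\qquad \xi_b=p'\xi,\qquad \xi_{b^{-1}}=q'\eta$$
are distinct. Let $F$ be the free group on $a,b$, and define homomorphisms $\varphi_n\colon F\to G$ by
$$\varphi_n(a)=pg_nq^{-1},\qquad \varphi_n(b)=p'g_nq'^{-1}.$$
We show that these two elements satisfy (iv) for all large $n$.

Take pairwise disjoint open neighbourhoods $O\subset X$ of $o$ and $U_s$ of $\xi_s$, where $s\in\{a^{\pm1},b^{\pm1}\}$. By (1) and (C), for large $n$ and each letter $s$,
$$\varphi_n(s)(\hat X\setminus U_{s^{-1}})\subset U_s.$$
The fixed points of $\varphi_n(s)$ thus lie in $U_s\cup U_{s^{-1}}$, so $\varphi_n(a)$ and $\varphi_n(b)$ have none in common. Induction on word length gives
$$\varphi_n(w)O\subset U_s\quad\text{for every reduced word $w$ beginning with $s$.}\tag{2}$$
Hence $\varphi_n$ is injective and $\varphi_n(F)$ acts discontinuously.

Suppose that for infinitely many $n$ there is a word $w_n\ne1$ with $\varphi_n(w_n)$ parabolic. After conjugation, $w_n$ is cyclically reduced. Along a subsequence, all $w_n$ begin with one letter $s$ and all $w_n^{-1}$ begin with one letter $t\neq s$. Since the neighbourhoods in (2) can be taken arbitrarily small,
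$$\varphi_n(w_n)\rightsquigarrow(\xi_s,\xi_t).$$
This contradicts Lemma 2. The same argument with "elliptic" in place of "parabolic" contradicts (N). So (iv) holds. ∎

Property (N) was used only in the last step. Thus (P), (C) and (S) alone give the alternative with "hyperbolic or elliptic" in (iv).

## 3. Hyperbolic spaces and metric ends

Let $(x|y)=\frac12(|x|+|y|-d(x,y))$ be the Gromov product. In cases (a) and (b) there are a constant $\delta\geq0$ and a symmetric function $\beta\colon\hat X\times\hat X\to[0,\infty]$ with the following properties.

- **(B1)** $\beta(x,z)\ge\min\{\beta(x,y),\beta(y,z)\}-\delta$.
- **(B2)** For $x,y\in X$ and $z\in\hat X$, we have $\beta(x,y)\ge(x|y)$ and $\beta(x,z)\le|x|$.
- **(B3)** A sequence $z_n$ converges to $\xi\in\partial X$ if and only if $\beta(z_n,\xi)\to\infty$. A sequence in $X$ with $\beta(x_m,x_n)\to\infty$ as $m,n\to\infty$ converges to a boundary point.

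*In case (a)*, let $\beta$ be the Gromov product extended to $\hat X$. Properties (B1)–(B3), and the fact that $\hat X$ is a metrizable completion, belong to the standard construction of the boundary [DSU, Chapter 3].

*In case (b)*, $X$ is the vertex set. Let $X_r$ be the subgraph induced on $\{x:|x|\ge r\}$, for $r=0,1,2,\dots$. A *metric ray* is a ray with a tail in every $X_r$. Two metric rays define the same *metric end* if, for every $r$, they have tails in the same component of $X_r$; see [Kr]. These components, together with the ends lying in them, are open and closed and form neighbourhood bases at the ends. Automorphisms preserve bounded sets, so $\hat X$ is a completion. Put
$$\beta(x,y)=\sup\{r: x\text{ and }y\text{ lie in the same component of }X_r\}.$$
Then (B1) holds with $\delta=0$. The upper bound in (B2) and the first part of (B3) hold by definition. The lower bound holds because every vertex $v$ of a shortest $x$–$y$ path has $|v|\ge(x|y)$. Finally, if $\beta(x_m,x_n)\to\infty$, choose a subsequence whose $r$-th and $(r+1)$-st terms are joined by a path in $X_r$. Concatenating these paths and erasing loops gives a metric ray, whose end is the limit of $x_n$.

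From now on we use only (B1)–(B3). Write $x_n\sim y_n$ if $\beta(x_n,y_n)\to\infty$. This relation is symmetric and transitive, and it preserves convergence to a boundary point. Inside products and in the relation $\sim$, we abbreviate $go$ to $g$. Expanding the definition gives
$$(g|gx)+(g^{-1}|x)=|g|\qquad(x\in X).\tag{3}$$

**Proof of (P).** By (B2) and (B3), $|x_n|\to\infty$. Hence $(x_n|y_n)\ge|x_n|-d(x_n,y_n)\to\infty$, and $x_n\sim y_n$. ∎

**Proof of (C).** We may take $U$ and $V$ closed. Then $X\setminus V$ is dense in $\hat X\setminus V$, so it suffices to show that $g_n(X\setminus V)\subset U$ for large $n$. If this fails, then along a subsequence there are $x_n\in X\setminus V$ with $g_nx_n\notin U$. By (3), along a further subsequence either $g_nx_n\sim g_n$ or $x_n\sim g_n^{-1}$. So $g_nx_n\to\xi$ or $x_n\to\eta$, a contradiction. ∎

Call a sequence $g_n$ *divergent* if $|g_n|\to\infty$.

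**Lemma 4.** *Let $g_n$ be divergent. If all $g_n$ are elliptic, then $g_n\sim g_n^{-1}$. If none is, then $g_n\sim\xi_n$ for some points $\xi_n\in L_0(\langle g_n\rangle)$.*

*Proof.* Every isometry $g$ satisfies
$$2(g^j|g^k)=|g^j|+|g^k|-|g^{k-j}|.\tag{4}$$

If $g$ is elliptic, choose $k$ with $|g^k|\ge\sup_{i\in\mathbb Z}|g^i|-1$. By (4), $2(g^{\pm1}|g^k)\ge|g|-1$. Hence $\beta(g,g^{-1})\ge\frac12(|g|-1)-\delta$, which proves the first claim.

If $g$ is not elliptic, call $k\ge1$ a *record* if $|g^k|>|g^i|$ for $0\le i<k$. There are infinitely many records, and $|g^k|\to\infty$ along them. For a record $k$ and $1\le j\le k$, equation (4) gives
$$(g^j|g^k)=(g^{-j}|g^{-k})\ge|g^j|/2.$$
Taking $j$ to be a record too, we see from (B3) that $g^k\rightsquigarrow(\xi,\eta)$ along the records, for some $\xi,\eta$. Taking $j=1$ and using (B1) gives $\beta(g,\xi)\ge|g|/2-\delta$, which proves the second claim. ∎

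**Property (N)** is immediate from the first claim.

**Proof of (S).** If $Ho$ is bounded, then $L(H)=\emptyset$. So assume that it is unbounded.

Suppose first that any two divergent sequences in $H$ are related by $\sim$. Then $\beta(g,h)\to\infty$ as $|g|,|h|\to\infty$ in $H$. By (B3), all divergent sequences in $H$, and hence also their inverses, converge to one point $\xi$. Thus $L(H)=L_0(H)=\{\xi\}$.

Otherwise, let $g_n$ be any divergent sequence in $H$. By transitivity there is a divergent sequence $h_n\not\sim g_n$ in $H$. Pass to a subsequence on which $\beta(g_n,h_n)$, and hence $(g_n|h_n)$, is bounded. Put $f_n=g_n^{-1}h_n$. By (3),
$$g_n^{-1}\sim f_n\qquad\text{and}\qquad f_n^{-1}\sim h_n^{-1}.$$
In particular $f_n$ is divergent. Along a further subsequence, each of $g_n$, $f_n$, $h_n^{-1}$ is either always elliptic or never elliptic. They cannot all be elliptic, since Lemma 4 would then give
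$$g_n\sim g_n^{-1}\sim f_n\sim f_n^{-1}\sim h_n^{-1}\sim h_n .$$
Let $k_n$ be the first of the sequences $g_n,f_n,h_n^{-1}$ that is not elliptic. The chain is valid as far as $k_n$, so Lemma 4 gives $g_n\sim k_n\sim\xi_n$ with $\xi_n\in L_0(H)$. Thus $L_0(H)\ne\emptyset$. If $g_no\to\xi\in L(H)$, then also $\xi_n\to\xi$, which proves density. ∎

This proves Theorem A in cases (a) and (b).

## 4. Contractive completions

Hamann calls a completion *contractive* if it satisfies (P), (C) and the following two conditions, numbered (3) and (4) in [H].

- **(H3)** If $|g_n|\to\infty$, then either $g_no$ has an accumulation point in $\partial X$, or $\langle g_1,g_2,\dots\rangle$ contains an element $h$ such that $h^ko$ and $h^{-k}o$ converge to boundary points.
- **(H4)** If $g_no\to\xi\in\partial X$ and $g_n^{-1}o$ has no accumulation point in $\partial X$, then there are $h_j\in\langle g_1,g_2,\dots\rangle$ such that $h_j^k\rightsquigarrow(\xi_j,\eta_j)$ as $k\to\infty$, with $\xi_j\ne\eta_j$ and $\xi_j\to\xi$.

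As in the proofs in [H], an accumulation point means the limit of a subsequence. For first countable $\hat X$ this agrees with the topological notion.

**Proof of (S).** If $Ho$ is unbounded, (H3) gives $L(H)\ne\emptyset$. Now let $g_no\to\xi\in\partial X$ with $g_n\in H$. If $g_n^{-1}o$ has an accumulation point in $\partial X$, then $\xi\in L_0(H)$. Otherwise (H4) exhibits $\xi$ as a limit of points of $L_0(H)$. ∎

This proves the last sentence of Theorem A.

**Proof of (N) in case (c).** Let $g_n\rightsquigarrow(\xi,\eta)$ with $\xi\ne\eta$. We find a non-elliptic $g_n$. Take disjoint neighbourhoods $U,V$ of $\xi,\eta$ that miss $o$, and put $A=X\setminus V$, so that $o\in A$. For $Y\subset X$, let $N_r(Y)$ be the union of the closed $r$-balls centred in $Y$.

For any points $x_n\in A$ and $y_n\in X$ with $d(g_nx_n,y_n)\le1$, properties (C) and (P) give $y_n\to\xi$. Hence, for large $n$, the element $g=g_n$ satisfies
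$$N_1(gA)\subset U\cap X\subset A\setminus\{o\}.$$
In particular $|g^k|>1$ for all $k\ge1$, so the points $g^ko$ are pairwise more than $1$ apart. If $X$ is proper, they form an unbounded set.

If $X$ is geodesic or a connected graph, then $N_{k+1}=N_1\circ N_k$. By induction,
$$N_{k+1}(g^{k+1}A)=N_1\bigl(gN_k(g^kA)\bigr)\subset N_1(gA)\subset A\setminus\{o\}.$$
So $|g^k|>k$ for all $k\ge1$, and again $g$ is not elliptic. ∎

The proof of Theorem A is complete.

## 5. Classification and density

The same lemmas give Theorems 2.3, 2.6, 2.8 and 2.9 of [H]. Put $\mathcal H=\{g^+: g\in G\text{ hyperbolic}\}$. This set is *bilaterally dense* if it is non-empty and, for all disjoint non-empty relatively open sets $A,B\subset L$, some hyperbolic $g$ has $g^+\in A$ and $g^-\in B$.

**Theorem C.** *In cases (a)–(c) the following hold.*

1. *Every element is elliptic, parabolic or hyperbolic. If $g$ is parabolic, then $L(\langle g\rangle)$ consists of its fixed point. If $g$ is hyperbolic, then $g^{\pm n}x\to g^\pm$ for all $x\in X$.*
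2. *If $L$ has at least two points, then $\mathcal H$ is dense in $L$. If $L$ has at least three, then $L$ and $\mathcal H$ are infinite and $L$ has no isolated point.*
3. *$\mathcal H$ is bilaterally dense if and only if $L$ has exactly two points or $G$ has two hyperbolic elements without a common fixed point. For infinite $L$, this is equivalent to density in $L\times L$ of the pairs $(g^+,g^-)$ with $g$ hyperbolic.*

*Proof. Part 1.* By Lemma 1, only the last claim needs proof. Let $g^{n_i}\rightsquigarrow(g^+,g^-)$ with $g^+\neq g^-$. As in the proof of Lemma 2, there are a neighbourhood $V$ of $g^-$ and an integer $k\ge1$ such that $g^{km}o\notin V$ for all $m\ge0$. We may assume that all $n_i$ have the same residue $r$ modulo $k$. Given a neighbourhood $U$ of $g^+$, property (C) yields an $i$ with $g^{n_i+km}o\in U$ for all $m\ge0$. Thus $g^{r+km}o\to g^+$, and (P) gives $g^nx\to g^+$. The same argument applies to $g^{-1}$.

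*Part 2.* We first find a dual pair of distinct points. If there were none, (S) would give distinct points $\xi,\zeta$ such that $(\xi,\xi)$ and $(\zeta,\zeta)$ are dual pairs. Let $g_n\rightsquigarrow(\xi,\xi)$. Then $(g_n\zeta,\zeta)$ is dual by (1), and $g_n\zeta\to\xi\neq\zeta$ by (C), a contradiction.

By (N) and Lemma 2, $G$ therefore contains a hyperbolic element. So the invariant set $\mathcal H$ has at least two points, and Lemma 3 gives all the claims.

*Part 3.* If $L$ has two points, a hyperbolic element and its inverse give bilateral density.

Suppose that two hyperbolic elements have no common fixed point. By Lemma 3, every orbit in $L$ is dense and $L$ has no isolated point. By (1), the dual pairs of distinct points are therefore dense in $L\times L$. By (N) and Lemma 2, each is a limit of pairs $(g^+,g^-)$ with $g$ hyperbolic. So these pairs are dense, which implies bilateral density.

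Conversely, suppose that $\mathcal H$ is bilaterally dense and $L$ does not have exactly two points. Then $L$ is infinite. Four disjoint non-empty open subsets of $L$ yield two hyperbolic elements without a common fixed point. ∎

## 6. Proof of Theorem B

Let $X=G=F$ be the free group on $a,b$, acting on itself by left multiplication, with $o=1$. We identify its elements with reduced words and write $\|w\|$ for word length.

**The metric.** The *period* of a non-empty word $s_1\cdots s_m$ is the least $p\ge1$ such that $s_{i+p}=s_i$ whenever both letters exist. Cut a word $w\neq1$ into consecutive blocks and add up their periods. Let $\ell(w)$ be the minimum of this sum over all ways of cutting, and put $\ell(1)=0$.

For $w\ne1$ we have $1\le\ell(w)=\ell(w^{-1})\le\|w\|$. Passing to a contiguous subword does not increase $\ell$. The reduced form of $vw$ is a prefix of $v$ followed by a suffix of $w$, so $\ell(vw)\le\ell(v)+\ell(w)$. Hence $d(x,y)=\ell(x^{-1}y)$ is an invariant metric.

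*Every element is elliptic.* Write $w=cuc^{-1}$ without cancellation, with $u$ cyclically reduced. Then $\ell(w^n)\le2\|c\|+\|u\|$ for all $n$.

*The metric is unbounded.* A word of length $m$ with $\ell\le R$ consists of at most $R$ blocks. Each block is determined by its length and by a repeating word of length at most $R$. For fixed $R$ there are thus $O(m^R)$ such words, whereas there are $4\cdot3^{m-1}$ reduced words of length $m$.

**The completion.** Let $\partial X$ be the set of infinite reduced words, and put $\ell=\infty$ on $\partial X$. Give $\hat X$ the coarsest topology that refines the usual compact prefix topology and makes $\ell\colon\hat X\to[0,\infty]$ continuous. This topology is metrizable, and $X$ is open and discrete.

The set $X$ is dense, because any finite reduced word extends to one containing a subword with $\ell$ as large as we like. Left multiplication by a fixed element changes $\ell$ by a bounded amount, so $F$ acts by homeomorphisms.

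By compactness of the prefix topology, every sequence with $\ell\to\infty$ has a subsequence converging to a boundary point. So (H3) holds and (H4) is vacuous.

For (P) and (C) we use the following observation.

> $(*)$ If $x_n\to\xi\in\partial X$, and $y_n$ shares with $x_n$ a prefix $p_n$ such that $\ell(p_n)\to\infty$, then $y_n\to\xi$.

It holds because both $\|p_n\|$ and $\ell(y_n)$ are at least $\ell(p_n)$.

For (P), let $p_n$ be the longest common prefix of $x_n$ and $y_n$. Then $x_n^{-1}p_n$ is a prefix of $x_n^{-1}y_n$. Hence $\ell(p_n)\ge\ell(x_n)-d(x_n,y_n)\to\infty$, and $(*)$ applies.

For (C), let $g_n\rightsquigarrow(\xi,\eta)$, and let $y_n\in\hat X$ be any sequence outside a neighbourhood of $\eta$. Let $c_n$ be the longest common prefix of $g_n^{-1}$ and $y_n$. By $(*)$, applied to subsequences, $\ell(c_n)$ is bounded. Now $g_nc_n$ is a common prefix of $g_n$ and $g_ny_n$, and
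$$\ell(g_nc_n)\ge\ell(g_n)-\ell(c_n)\to\infty.$$
So $g_ny_n\to\xi$ by $(*)$. Since the sequence $y_n$ was arbitrary, (C) follows.

Thus $\hat X$ is a contractive completion. The action on $X$ is transitive and $X$ is unbounded, so (i) fails. The limit set is all of $\partial X$, which is infinite and contains no point fixed by $F$, so (ii) and (iii) fail. There is no hyperbolic element, so (iv) fails. ∎

The example also refutes the density statement [H, Theorem 2.6(i)] for arbitrary metric spaces.

**Remark.** A variant for the vertex ends that contain no local ray is stated without proof in [H, Theorem 4.1]. It also fails as stated. The Cartesian product of a double ray with an infinite complete graph has a single vertex end, and this end contains a bounded ray. The proposed boundary is therefore empty, although the automorphism group has unbounded orbits.
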